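\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prob}{Problem}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\fr}{\frac}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\arccot}{arccot}
\numberwithin{equation}{section}

\begin{document}

\title{A short construction of the global supersonic-sonic patch\\
for 2-D steady full Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A supersonic-sonic patch is the part of a transonic flow enclosed by a
streamline, a characteristic and a free sonic curve. Hu and Li constructed such
a patch for a class of rotational solutions of the two-dimensional steady full
Euler equations, with $C^{1,\fr16}$ regularity up to the sonic curve. We give a
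short proof of their theorem. The patch is built on a fixed domain in the plane
of the flow angle and the Mach angle, and all a priori estimates come from one
elementary maximum principle. The exponent $\fr16$ improves to $\fr23$ for both
the solution and the sonic curve. The original statement needs qualifications at
the corners of the patch, and examples show that it is false without them.
\end{abstract}

\begin{quote}
{\bf Keywords:} Full Euler equations, supersonic-sonic patch, sonic curve,
hodograph transformation, maximum principle.

{\bf AMS subject classification:} 35L65, 35L80, 76H05.
\end{quote}

\section{Introduction}\label{S1}

When a fast subsonic stream passes an airfoil or a bump in a duct, a bounded
pocket of supersonic flow can form on the wall \cite{CF}. Its outer edge contains
a sonic curve, whose position is unknown and on which the equations cease to be
strictly hyperbolic. Morawetz \cite{Mor} showed that smooth flows of this kind
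are in general unstable, and much of the later work constructs individual pieces
of the flow.

On the supersonic side, Song and Zheng \cite{SZ} constructed semi-hyperbolic
patches for the pressure-gradient system. For the isentropic Euler equations,
Song, Wang and Zheng \cite{SWZ} proved that the sonic boundary of such a patch is
$C^1$, and Hu and T.~Li \cite{HuT} reached $C^{1,\fr16}$. For a van der Waals gas,
Barthwal and Raja Sekhar \cite{BR} obtained the exponent $\fr12$ in a Goursat
problem, and Pandey and Raja Sekhar \cite{PR} obtained every exponent below
$\fr13$ with data on a pseudo-streamline. These results for the Euler equations
concern irrotational flow.

Entropy variations and vorticity require the full system
\begin{align}\label{euler}
\left\{
\begin{array}{l}
(\rho u)_x+(\rho v)_y=0,\\
(\rho u^2+p)_x+(\rho uv)_y=0,\\
(\rho uv)_x+(\rho v^2+p)_y=0,\\
(\rho Eu+pu)_x+(\rho Ev+pv)_y=0,
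\end{array}
\right.
\qquad E=\fr{u^2+v^2}{2}+\fr{p}{(\gamma-1)\rho},
\end{align}
for the density $\rho$, velocity $(u,v)$ and pressure $p$ of a polytropic gas
with $\gamma>1$. Hu and J.~Li solved \eqref{euler} locally near a given sonic
curve in \cite{HL0}. In \cite{HL} they treated the following global problem.

\begin{prob}\label{p1}
Data are given on a streamline $\widehat{CB}$ and a characteristic
$\widehat{BA}$. They are sonic at $A$ and $C$ and supersonic elsewhere. Find a
sonic curve $\widehat{AC}$ and a supersonic solution in the region $ABC$ enclosed
by the three curves.
\end{prob}

For the class of flows recalled in Section \ref{S2}, the main theorem of
\cite{HL} provides a solution in the whole patch, and asserts that the solution
and the sonic curve are $C^{1,\fr16}$. Existence is proved there in the physical
plane. It uses two characteristic decompositions, separate arguments for the
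signs, upper bounds and lower bounds of derivatives, and a continuation across
unknown level curves. Regularity then requires a weighted bootstrap in a partial
hodograph plane.

The present proof is shorter for three reasons. First, existence and regularity
are both obtained from one $2\times2$ system on a known domain of the hodograph
plane. Second, the singular term of this system has a favourable sign, which
survives differentiation along the sonic line. A single maximum principle
therefore bounds the unknowns, their reciprocals and their derivatives, with no
singular weights and no bootstrap. Third, we measure H\"older continuity using
the sine of the Mach angle instead of its cosine. The return to the physical
plane is then bi-Lipschitz, and the exponent $\fr23$ comes at no extra cost. The
statement in \cite{HL} has to be qualified at the corners $A$, $B$ and $C$; see
Remark \ref{r2}.

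Several ingredients are borrowed. The hodograph plane of the two angles and, up
to harmless factors, the quantities $U,V,W,R,S$ below appear in the regularity
analysis of \cite{HL}, which builds on \cite{SWZ}. Solving in that plane and then
inverting is the strategy of Hu and Li \cite{HLF} for irrotational flow, where the
hodograph system is linear. Here it is quasilinear but linearly degenerate, and
multiplying derivatives by the gap between the characteristic speeds is the
classical device for such systems; see Rozhdestvenskii and Sidorenko \cite{RS}.
The only result on partial differential equations that we quote is the local
theory of strictly hyperbolic systems \cite{LY}.

Section \ref{S2} formulates the problem and states the theorem. Section \ref{S3}
constructs the patch. Section \ref{S4} proves the regularity and examines the
corners.

\section{Formulation of the patch problem and main result}\label{S2}

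\subsection{The equations in angle variables}

Let $c=\sqrt{\gamma p/\rho}$. The flow angle $\theta$ and the Mach angle
$\omega\in(0,\fr\pi2]$ are defined by $\tan\theta=v/u$ and
$\sin\omega=c/\sqrt{u^2+v^2}$, so the flow is sonic where $\omega=\fr\pi2$. Let
$\bar\pa^0$ and $\bar\pa^\pm$ be the derivatives along the unit vectors of
inclination $\theta$ and $\theta\pm\omega$. With $\kappa=(\gamma-1)/2$, put
\[
s=\sin\omega,\quad t=\cos\omega,\quad a=\fr{t^2}{\kappa+s^2},\quad
G=\Big(\fr{s^2}{\kappa+s^2}\Big)^{\fr{\kappa+1}{2\kappa}},\quad g=G\sin2\omega .
\]
The theorem of \cite{HL} concerns the following reduced form of \eqref{euler}:
\begin{align}\label{sys}
\bar\pa^0H=0,\qquad \bar\pa^+\theta+a\,\bar\pa^+\omega=Hg,\qquad
\bar\pa^-\theta-a\,\bar\pa^-\omega=Hg .
\end{align}
Here $4\kappa GH=\bar\pa^+(\gamma^{-1}\ln\mathcal S-\ln\mathcal B)$, where
$\mathcal S=p\rho^{-\gamma}$ and $\mathcal B$ is the Bernoulli function. As in
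\cite{HL}, the boundary value of $H$ is a constant $H_0\ge0$. We take
$H\equiv H_0$, which leaves the last two equations to be solved.

\subsection{Boundary data and statement of the main result}

Let the streamline $\widehat{CB}$ be $y=\varphi(x)$, $x\in[x_1,x_2]$, with data
$(\hat\theta,\hat\omega)(x)$. Assume
\begin{align}\label{wall}
\begin{array}{l}
\hat\theta,\ \sin\hat\omega\in C^1([x_1,x_2])\cap C^2((x_1,x_2]),\qquad
\hat\omega(x_1)=\fr\pi2,\qquad \hat\omega(x_2)\ge\fr\pi4,\\[4pt]
\hat\theta=\arctan\varphi'>0,\qquad (\sin\hat\omega)'<0,\qquad
\hat\theta'<\dfrac{\cos\hat\omega\,(\sin\hat\omega)'}{\kappa+\sin^2\hat\omega}
\quad\mbox{on }[x_1,x_2].
\end{array}
\end{align}
Let the characteristic $\widehat{BA}$ be $x=\psi(y)$, $y\in[y_2,y_3]$, with data
$(\tilde\theta,\tilde\omega)(y)$. Assume
\begin{align}\label{char}
\begin{array}{l}
\psi',\ \tilde\theta,\ \tilde\omega\in C([y_2,y_3])\cap C^2([y_2,y_3)),\qquad
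\tilde\theta+\tilde\omega=\arccot\psi',\qquad \tilde\omega(y_3)=\fr\pi2,\\[4pt]
\tilde\theta'+a\tilde\omega'=H_0g\sqrt{1+(\psi')^2},\qquad \tilde\theta'<0,\qquad
\inf\tilde\omega'>0\quad\mbox{on }[y_2,y_3).
\end{array}
\end{align}
The compatibility conditions at $B$ are
\begin{align}\label{comp}
(\tilde\theta,\tilde\omega)=(\hat\theta,\hat\omega),\qquad
\fr{\tilde\theta'}{\sqrt{1+(\psi')^2}}
=\cos\hat\theta\cos\hat\omega\,(\hat\theta'-a\hat\omega').
\end{align}
The data on $\widehat{BA}$ determine $\bar\pa^+\bar\pa^+\omega$ at $B$, and so do
the data on $\widehat{CB}$ together with \eqref{sys}. If the two values agree, we
say that the data are \emph{compatible to second order}.

\begin{thm}\label{thm1}
Assume \eqref{wall}--\eqref{comp}. There are an arc $\widehat{AC}$, which bounds a
Jordan region $ABC$ together with $\widehat{CB}$ and $\widehat{BA}$, and
continuous functions $(\theta,\omega)$ on the closed region that take the given
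data and have the following properties.

{\rm(i)} The set $\{\omega=\fr\pi2\}$ is $\widehat{AC}$, and elsewhere
$(H_0,\theta,\omega)$ is a $C^1$ solution of \eqref{sys}. This solution is $C^2$ on
each side of the negative characteristic through $B$, up to that curve. It is
$C^2$ across the curve if and only if the data are compatible to second order.

{\rm(ii)} Outside any neighbourhood of the two points $A$ and $C$, the functions
$\theta$ and $\sin\omega$ are uniformly $C^{1,\fr23}$ up to $\widehat{AC}$, and
$\widehat{AC}$ is a $C^{1,\fr23}$ curve. If
$\hat\theta,\sin\hat\omega\in C^2([x_1,x_2])$, the point $C$ need not be excluded.
\end{thm}

\begin{rmk}\label{r1}
The hypotheses of \cite[Section 2.2]{HL} imply ours. Conditions \eqref{wall} and
\eqref{comp} are taken from there. On $\widehat{BA}$, that paper assumes an
inequality equivalent to $a\tilde\omega'>H_0g\sqrt{1+(\psi')^2}$, which by the
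characteristic relation means $\tilde\theta'<0$. If $H_0>0$, it gives
$\tilde\omega'\ge\mathrm{const}/t$. If $H_0=0$, then $\inf\tilde\omega'>0$ follows
from the assumption $\psi''<0$ on $[y_2,y_3]$ made there. As printed, \cite{HL} also
requires $\psi'$ and $\tilde\theta$ to be $C^1$ up to $A$. This bounds
$\tilde\omega'$ and forces $H_0=0$, so the omission there of the square root in
the characteristic relation has no effect. Condition \eqref{char} covers both this
literal case and the intended case $H_0>0$.
\end{rmk}

\begin{rmk}\label{r2}
Theorem 2.1 of \cite{HL} states interior $C^2$ regularity and uniform
$C^{1,\fr16}$ regularity without mentioning the corners. Under its hypotheses,
however, second derivatives can jump across the characteristic from $B$, the
solution need not be $C^{1,\fr16}$ at $A$ or at $C$, and the closed sonic arc need
not be $C^{1,\fr16}$. Examples are given in Section \ref{S43}. The constant in the
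key estimate \cite[Lemma 4.2]{HL} likewise depends on a subinterval of the sonic
line.
\end{rmk}

\section{Global existence of solutions in the patch}\label{S3}

Throughout, $K$ denotes a positive constant that may change from line to line.

\subsection{The hodograph problem and its boundary data}

The data map $\widehat{AB}\cup\widehat{BC}$ onto a V-shaped graph
$\omega=\omega_0(\theta)$, $\theta_A\le\theta\le\theta_C$, with vertex $B'$ and
endpoints $A',C'$ on the line $\omega=\fr\pi2$. We work in
\[
D=\{(\theta,\omega):\ \theta_A<\theta<\theta_C,\
\omega_0(\theta)\le\omega<\tfrac\pi2\},
\]
where $\omega\ge\omega_B\ge\fr\pi4$ and hence $0<a<1$. The unknowns $U,V$ will turn
out to be $g/(a\bar\pa^+\omega)$ and $-g/(a\bar\pa^-\omega)$. The pressure plays no
further role, and we write
\begin{gather*}
p=H_0U,\quad q=H_0V,\quad P=1-p,\quad Q=1-q,\quad \Delta=P+Q,\\
\pa_+=\pa_\omega-aP\pa_\theta,\qquad \pa_-=\pa_\omega+aQ\pa_\theta,\\
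k=\fr{1+a}{\sin2\omega},\qquad b=\cot\omega+\fr{a}{\sin2\omega},\qquad
m=a\tan\omega .
\end{gather*}
These coefficients satisfy
\begin{align}\label{coef}
k-b=-\cot2\omega\ge0,\qquad a=O(t^2),\qquad
b,\ m,\ 2k-\tan\omega=O(t).
\end{align}
The system to be solved is
\begin{align}\label{UV}
\left\{
\begin{array}{ll}
\pa_-U=k(V-U)+f_1U,\quad & f_1=b\Delta-mqP,\\
\pa_+V=k(U-V)+f_2V, & f_2=b\Delta-mpQ .
\end{array}
\right.
\end{align}
Lemma \ref{lemX} will show that \eqref{UV} is the integrability condition for the
map back to the physical plane. The integral curves of $\pa_+$ and $\pa_-$ are
called positive and negative characteristics. A state is \emph{admissible} if
$U,V,P,Q>0$, in which case $p,q,P,Q\in[0,1]$.

On $\widehat{CB}$ and $\widehat{BA}$, the operators $\bar\pa^0$ and $\bar\pa^+$
respectively are derivatives in arc length. We may therefore prescribe
\begin{gather}
\fr1U=\mu+t\nu,\quad \fr1V=\mu-t\nu\quad\mbox{on }\widehat{B'C'},\qquad
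\mu=H_0-\fr{\bar\pa^0\theta}{2sG},\quad
\nu=\fr{\bar\pa^0s}{2sG(\kappa+s^2)},\label{bc1}\\
\fr1U=\fr{a\,\bar\pa^+\omega}{g}=H_0-\fr{\bar\pa^+\theta}{g}
\quad\mbox{on }\widehat{B'A'}.\label{bc2}
\end{gather}
These values are $C^1$ away from $A'$ and $C'$, and they agree at $B'$ by
\eqref{comp}. By \eqref{wall} we have $\mu-t\nu\ge\mu+t\nu>H_0$, so the data are
continuous and admissible on the closed arc $\widehat{B'C'}$. By \eqref{char}, on
$\widehat{B'A'}\setminus\{A'\}$ we have $P>0$ and $0<U\le K/t$.

The slope $r=d\theta/d\omega$ of $\widehat{B'C'}$ satisfies, again by \eqref{wall},
\begin{align}\label{slope}
a+t/K\le r\le Kt,
\end{align}
so this arc is transversal to both families. By \eqref{bc2} the slope of
$\widehat{B'A'}$ is $-aP$, so it is a positive characteristic. Hence, as $\omega$
decreases, positive characteristics end on $\widehat{B'C'}$ and negative ones end
on one of the two arcs.

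\subsection{A priori estimates}

By a \emph{solution} on $D\cap\{\omega<\omega^*\}$ we mean a continuous admissible
pair that satisfies \eqref{UV}--\eqref{bc2} and is $C^1$ on each side of the
negative characteristic $\Gamma$ from $B'$, up to $\Gamma$. Fix a solution. For a
point $Z=(\theta_Z,\omega_Z)$ of its domain, the compact set
\[
T(Z)=\Big\{(\theta,\omega)\in D:\ \omega\le\omega_Z,\
|\theta-\theta_Z|\le\int_\omega^{\omega_Z}a\Big\}
\]
contains both backward characteristics from each of its points. The next lemma is
the usual maximum principle for cooperative systems. What matters is that its
constant is independent of $k_1$ and $k_2$.

\begin{lem}\label{lemM}
Let $F_1,F_2$ and $k_1,k_2\ge0$ be bounded on $T(Z)$, with $F_1$ Lipschitz along
negative characteristics and $F_2$ Lipschitz along positive ones. Write
$|F|=\max(|F_1|,|F_2|)$, and suppose that for a constant $L$,
\begin{align}\label{coop}
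|\pa_-F_1-k_1(F_2-F_1)|\le L|F|,\qquad |\pa_+F_2-k_2(F_1-F_2)|\le L|F| .
\end{align}
If $|F|\le M_0$ on $T(Z)\cap\widehat{B'C'}$ and $|F_1|\le M_0$ on
$T(Z)\cap\widehat{B'A'}$, then $|F(Z)|\le e^LM_0$.
\end{lem}

\begin{proof}
Let $\phi_j=e^{-L(\omega-\omega_B)}F_j$ and $M=\sup_{T(Z)}|\phi|$. By \eqref{coop},
\[
\pa_-(M\pm\phi_1)\ge-(k_1+L)(M\pm\phi_1),\qquad
\pa_+(M\pm\phi_2)\ge-(k_2+L)(M\pm\phi_2).
\]
If $M>M_0$, integration from the boundary gives $M-|\phi|\ge\varepsilon(M-M_0)$ on
$T(Z)$ for some $\varepsilon>0$. This contradicts the definition of $M$. Thus
$M\le M_0$, and the lemma follows because $\omega-\omega_B<1$.
\end{proof}

\begin{lem}\label{lemE}
Every solution satisfies $U,V\le K/t$. The functions $U^{\pm1}$, $V^{\pm1}$,
$P^{-1}$, $Q^{-1}$ are bounded outside any neighbourhood of $A'$, and
$U_\theta,V_\theta$ are bounded outside any neighbourhood of $\{A',C'\}$. The
bounds do not depend on $\omega^*$.
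\end{lem}

\begin{proof}
If $Z$ stays away from $A'$ or from $C'$, so does $T(Z)$. We apply Lemma
\ref{lemM} to four pairs, each time with $L$ depending only on $\kappa$. By symmetry
we display only the first equation of each pair.

\emph{The pairs $(U,V)$, $(1/U,1/V)$ and $(1/P,1/Q)$.} System \eqref{UV} has the
form \eqref{coop}, since $f_1$ and $f_2$ are bounded. It implies
\[
\pa_-\fr1U=\fr{kV}{U}\Big(\fr1V-\fr1U\Big)-\fr{f_1}{U},\qquad
\pa_-\fr1P=\fr{(k-pb)Q}{P}\Big(\fr1Q-\fr1P\Big)+\fr{p(2b-mq)}{P},
\]
and $k-pb\ge k-b\ge0$. This proves all the bounds that involve no derivatives. For
$U,V\le K/t$ we use that $t\ge t(Z)$ on $T(Z)$.

\emph{The pair $(R,S)=(\Delta U_\theta,\Delta V_\theta)$.} The singular terms of
\eqref{UV} cancel in the sum
\begin{align}\label{h}
\pa_-P+\pa_+Q=-pf_1-qf_2=h\Delta,\qquad h:=mpq-b(p+q).
\end{align}
Since $\pa_--\pa_+=a\Delta\pa_\theta$, this gives
$\pa_-\Delta=(h+aQ_\theta)\Delta$. Differentiating \eqref{UV} gives
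\[
\pa_-U_\theta=-aQ_\theta U_\theta+k(V_\theta-U_\theta)+(f_1U)_\theta .
\]
(For a $C^1$ solution, differentiate the integrated equation with respect to the
starting point of the characteristic.) The quadratic terms cancel in the product,
and
\begin{align}\label{R}
\pa_-R=k(S-R)+(h+f_1-p\,\pa_Pf_1)R-p\,(\pa_Qf_1)S,
\end{align}
where $f_1=b(P+Q)-mP(1-Q)$. This again has the form \eqref{coop}. The function
$aS=\pa_-V-\pa_+V$ does not jump across $\Gamma$, because $\pa_-V$ is a tangential
derivative and $\pa_+V$ is given by \eqref{UV}. On $\Gamma$ we use either one-sided
value of $R$. Finally, with $d/d\omega$ denoting the derivative along the boundary,
\begin{align}\label{bR}
(r-aQ)U_\theta=\fr{dU}{d\omega}-\pa_-U,\qquad
(r+aP)V_\theta=\fr{dV}{d\omega}-\pa_+V\qquad\mbox{on }\widehat{B'C'},
\end{align}
and $aR=\pa_-U-dU/d\omega$ on $\widehat{B'A'}$. By \eqref{UV}, \eqref{slope} and the
bounds already proved, these boundary values of $R$ and $S$ are bounded away from
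$A'$ and $C'$. Lemma \ref{lemM} bounds $R$ and $S$, and $1/\Delta$ is already
bounded.
\end{proof}

\subsection{Global existence of solutions}

We use the classical local theory \cite{LY} in the following form. For a smooth,
diagonal, strictly hyperbolic $2\times2$ system, the Cauchy problem with $C^1$ data
on a non-characteristic $C^2$ arc has a unique local $C^1$ solution in its domain
of determinacy. So does the Goursat problem with $C^1$ data on two characteristics
of different families, provided the data agree at the vertex and satisfy the
characteristic relations. The width of the region of existence is bounded below in
terms of the $C^1$ norm of the data, a compact set of states containing their
values, and the $C^2$ norm and transversality of the arcs.

\begin{lem}\label{lemG}
Problem \eqref{UV}--\eqref{bc2} has a solution on all of $D$. It is $C^1$ across
$\Gamma$ if and only if the two boundary values of $R$ at $B'$ agree.
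\end{lem}

\begin{proof}
Near $B'$, solve the Cauchy problem from $\widehat{B'C'}$, and then the Goursat
problem between $\Gamma$ and $\widehat{B'A'}$. On the latter arc, $V$ is found from
the second equation of \eqref{UV}, which is an ordinary differential equation
there. Let $\omega^*$ be the largest level below which the solution exists.

Suppose $\omega^*<\fr\pi2$. By Lemma \ref{lemE} and \eqref{UV}, the solution has
bounded derivatives and stays in a compact set of admissible states. Restart from a
level just below $\omega^*$. Solve the Cauchy problems from $\widehat{B'C'}$ and
from the two segments into which $\Gamma$ cuts that level, and fill the three
remaining angles by Goursat problems. The step has uniform length, so it passes
$\omega^*$. By \eqref{R} and its counterpart for $S$, a jump of the derivatives
across a characteristic obeys a homogeneous linear equation along it. Across the
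new interfaces the jumps vanish for $\omega<\omega^*$ by uniqueness, so they vanish
identically. The solution thus extends, a contradiction. The same equation for the
jump, applied on $\Gamma$, proves the last assertion.
\end{proof}

We now return to the physical plane, whose points we write as $X=x+iy$.

\begin{lem}\label{lemX}
There is a continuous map $X:\overline D\to\mathbb C$, of class $C^1$ in $D$ and
$C^2$ on each side of $\Gamma$, such that
\begin{align}\label{X}
\pa_+X=\fr ag\,Ue^{i(\theta+\omega)},\qquad
\pa_-X=-\fr ag\,Ve^{i(\theta-\omega)} .
\end{align}
It sends each point $(\theta,\omega)$ of $\widehat{B'C'}$ and $\widehat{B'A'}$ to
the point of $\widehat{BC}$ or $\widehat{BA}$ that carries those data.
\end{lem}

\begin{proof}
By \eqref{h}, $[\pa_-,\pa_+]=(a'/a+h)(\pa_+-\pa_-)$, where primes denote
derivatives in $\omega$. With $\xi=U(1+aQ)$ and $\eta=V(1+aP)$, the integrability
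condition for \eqref{X} is therefore
\[
\Big[\pa_-U-\Big(h+\fr{g'}g\Big)U+i\xi\Big]e^{i\omega}
+\Big[\pa_+V-\Big(h+\fr{g'}g\Big)V-i\eta\Big]e^{-i\omega}=0 .
\]
From $G'/G=(1+a)\cot\omega$ we get $g'/g=2b-(1+a)\tan\omega$, and so
$f_1-h-g'/g=(1+aQ)\tan\omega$. Also $\eta-\xi=(1+a)(V-U)$. By \eqref{UV}, the first
bracket equals
\[
\fr{\eta-\xi}{\sin2\omega}+\xi\tan\omega+i\xi
=\fr{\eta-\xi e^{-2i\omega}}{\sin2\omega}.
\]
Likewise the second equals $(\xi-\eta e^{2i\omega})/\sin2\omega$, and the condition
holds. Thus \eqref{X} defines a continuous 1-form on the simply connected set $D$
that is closed on each side of $\Gamma$. Let $X$ be its primitive with $X(B')=B$.

By \eqref{bc1} and \eqref{bc2}, the derivatives along $\widehat{B'C'}$ and
$\widehat{B'A'}$ with respect to the arc length of the given physical curves are
\[
\fr{g}{2at}\Big(\fr1U\pa_+-\fr1V\pa_-\Big)\qquad\mbox{and}\qquad\fr{g}{aU}\pa_+ .
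\]
Applied to $X$ they give $e^{i\theta}$ and $e^{i(\theta+\omega)}$, the unit tangents
of those curves. Hence $X$ has the stated boundary values. Finally, $U,V\le K/t$
and $a/g=O(t)$, so $X_\omega=(Q\pa_+X+P\pa_-X)/\Delta$ is bounded. By dominated
convergence, the formula
$X=X(\theta,\omega_0(\theta))+\int_{\omega_0(\theta)}^\omega X_\omega$ extends $X$
continuously to $\overline D$, including $A'$ and $C'$.
\end{proof}

\begin{lem}\label{lemI}
The map $X$ is one-to-one on $\overline D$.
\end{lem}

\begin{proof}
The characteristic slopes extend continuously by zero to $\omega=\fr\pi2$. So each
point of $\overline D$ lies on a positive characteristic running from a foot on
$\widehat{B'C'}$ to that line; for $C'$ this curve is a single point. Let
$Z_1\ne Z_2$ lie on such curves $\Gamma_1,\Gamma_2$, labelled so that the foot of
$\Gamma_1$ is not lower than that of $\Gamma_2$. The curves cannot cross, so $Z_1$
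lies in the closed region between $\Gamma_2$ and $\widehat{B'C'}$.

Descend from $Z_1$ along a negative characteristic, continuing down
$\widehat{B'C'}$ if that arc is met, until $\Gamma_2$ is reached at a point
$Z_*=(\theta_*,\omega_*)$. Then follow $\Gamma_2$ to $Z_2$. Put
$\vartheta=\theta-\theta_*$. The angle $\theta$ varies by less than $\fr\pi4$ on a
characteristic, since $a<1$, and by less than $\fr\pi2$ on $\widehat{B'C'}$.

If $Z_2$ is not below $Z_*$, then $\theta$ decreases along the whole path. By
\eqref{X}, the point $e^{-i\theta_*}X$ moves on the three pieces in the directions
$\vartheta-\omega$, $\vartheta$ and $\vartheta+\omega$. There $\vartheta$ lies in
$[0,\fr{3\pi}4)$, $[0,\fr\pi2)$ and $(-\fr\pi4,0]$ respectively. Except at the
endpoints, all these directions lie in $(-\fr\pi2,\fr\pi2)$, so
$\mathrm{Re}(e^{-i\theta_*}X)$ strictly increases.

If $Z_2$ is below $Z_*$, then $Z_*$ is not the foot of $\Gamma_2$, and the path has
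no piece on $\widehat{B'C'}$. The directions are $\vartheta-\omega$ and
$\vartheta+\omega-\pi$ with $|\vartheta|<\fr\pi4$. They lie in $(-\pi,0)$, so
$\mathrm{Im}(e^{-i\theta_*}X)$ strictly decreases. In both cases
$X(Z_1)\ne X(Z_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}\,{\rm(i)}]
By Lemmas \ref{lemX} and \ref{lemI}, $X$ is a homeomorphism of $\overline D$ onto
the closed Jordan region bounded by $\widehat{CB}$, $\widehat{BA}$ and
$\widehat{AC}:=X(\{\omega=\fr\pi2\})$. Let $(\theta,\omega)(x,y)$ be its inverse,
which takes the given data. The two vectors in \eqref{X} are independent in $D$, so
off $\widehat{AC}$ the inverse is as smooth as $X$, and
\[
\bar\pa^+=\fr{g}{aU}\pa_+,\qquad \bar\pa^-=-\fr{g}{aV}\pa_- .
\]
Consequently $\bar\pa^+\theta+a\bar\pa^+\omega=g(1-P)/U=H_0g$ and
$\bar\pa^-\theta-a\bar\pa^-\omega=g(1-Q)/V=H_0g$, which is \eqref{sys}. The solution
is $C^2$ across $X(\Gamma)$ exactly when $(U,V)$ is $C^1$ across $\Gamma$. Since
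$\bar\pa^+\omega=g/(aU)$ and $aR=\pa_-U-\pa_+U$, the condition for this in Lemma
\ref{lemG} is compatibility to second order.
\end{proof}

\section{Uniform regularity of the solution and the sonic curve}\label{S4}

\subsection{Regularity in the hodograph plane}

We now use the coordinates $(\theta,s)$, in which $\pa_\omega=t\pa_s$, and set
\[
\Sigma=U+V,\qquad W=\fr{U-V}{t}.
\]
Add and subtract the equations \eqref{UV}, using
$f_1U-f_2V=(b\Delta+mpq)(U-V)$. This gives
\begin{align}\label{SW}
\begin{split}
\Sigma_s&=\fr at\,(PV_\theta-QU_\theta)+\fr{f_1U+f_2V}{t},\\
W_s&=-\fr{QU_\theta+PV_\theta}{\kappa+s^2}
+\fr{\tan\omega-2k+b\Delta+mpq}{t}\,W .
\end{split}
\end{align}
By \eqref{coef}, no coefficient here is singular at $t=0$.

Let $I$ be a compact subinterval of $(\theta_A,\theta_C)$. If
$\hat\theta,\sin\hat\omega\in C^2([x_1,x_2])$, we also allow $I$ to contain
$\theta_C$. Put $D_I=D\cap\{\theta\in I\}$.

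\begin{lem}\label{lemH}
As functions of $(\theta,s)$ on $D_I$, $\Sigma$ is Lipschitz and $W$ is uniformly
$C^{\fr23}$.
\end{lem}

\begin{proof}
We first check that $U_\theta$ and $V_\theta$ are bounded on $D_I$. If
$\theta_C\notin I$, this is Lemma \ref{lemE}. For the other case, \eqref{bc1} gives
\begin{align}\label{SWb}
\Sigma=\fr{2\mu}{\mu^2-t^2\nu^2},\qquad W=\fr{-2\nu}{\mu^2-t^2\nu^2}
\qquad\mbox{on }\widehat{B'C'}.
\end{align}
Let a dot denote $d/d\theta$ along this arc. Since $2U=\Sigma+tW$, the right side of
the first equation in \eqref{bR} is
$\fr r2(\dot\Sigma+t\dot W)+\fr t2(2k-\tan\omega)W-f_1U$. The second is similar, so
\eqref{coef} and \eqref{slope} yield
\begin{align}\label{nearC}
|U_\theta|+|V_\theta|\le K(1+|\dot\Sigma|+t|\dot W|)
\qquad\mbox{on }\widehat{B'C'}.
\end{align}
For $C^2$ data this is bounded up to $C'$, and Lemma \ref{lemM} for $(R,S)$ gives
the claim.

Now \eqref{SW} shows that $|\Sigma_s|\le K$ and $|W_s|\le K(1+|W|)$. On the lower
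boundary of $D_I$, both $\Sigma$ and $W$ are Lipschitz functions of $\theta$.
Gronwall's inequality on vertical segments then bounds $W$. Extend $\Sigma$ and $W$
below that boundary so that they are constant in $s$ there. Since $t^2\ge1-s$ in
$D$, almost everywhere in $I\times(-\infty,1)$ we have
\[
|\Sigma_\theta|+|\Sigma_s|+|W_s|\le K,\qquad
|W_\theta|\le K\big(1+(1-s)^{-\fr12}\big).
\]
It remains to estimate the increments of $W$ in $\theta$. Passing through the level
$s-\delta$ gives
\[
|W(\theta_1,s)-W(\theta_2,s)|\le2K\delta+K(1+\delta^{-\fr12})|\theta_1-\theta_2|,
\]
and we choose $\delta=|\theta_1-\theta_2|^{\fr23}$.
\end{proof}

\subsection{Regularity in the physical plane}

\begin{proof}[Proof of Theorem \ref{thm1}\,{\rm(ii)}]
Solving \eqref{X} for the coordinate derivatives, we find
\begin{align}\label{DX}
X_\theta=-\fr{e^{i\theta}(\Sigma+isW)}{2sG\Delta},\qquad
X_s=\fr{e^{i\theta}\big[(1-s^2)W+is(\Sigma-2H_0UV)\big]}{2sG\Delta(\kappa+s^2)},
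\end{align}
where $\Delta=2-H_0\Sigma$ and $4UV=\Sigma^2-(1-s^2)W^2$. By Lemmas \ref{lemE} and
\ref{lemH}, $X$ is $C^{1,\fr23}$ on $\overline{D_I}$ in the variables $(\theta,s)$,
and its Jacobian
\[
\mathrm{Im}(\overline{X_\theta}X_s)=-\fr{UV}{2sG^2\Delta(\kappa+s^2)}
\]
is bounded away from zero.

The set $\overline{D_I}$ lies between a Lipschitz graph and the line $s=1$, so any
two of its points are joined in it by a path of length comparable to their
distance. Hence $X(Z_1)-X(Z_2)=DX(Z)(Z_1-Z_2)+o(|Z_1-Z_2|)$ as $Z_1,Z_2\to Z$, and
$X$ is locally bi-Lipschitz. By Lemma \ref{lemI} and compactness, it is
bi-Lipschitz on $\overline{D_I}$. It follows that
$D(X^{-1})=(DX)^{-1}\circ X^{-1}$ is $C^{\fr23}$. In other words,
$(\theta,\sin\omega)$ is uniformly $C^{1,\fr23}$ on $X(\overline{D_I})$. The sonic
curve $\theta\mapsto X(\theta,1)$ is $C^{1,\fr23}$ on $I$, with $X_\theta\ne0$. For
$I$ large enough, $X(\overline{D_I})$ covers the closed patch outside the excluded
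neighbourhood.
\end{proof}

\subsection{Behaviour at the corners}\label{S43}

The proof is complete. This subsection only justifies Remark \ref{r2}.

\emph{The points $B$ and $A$.} Let $H_0=0$ and fix data satisfying \eqref{wall}.
Prescribe $\omega$ on $\widehat{BA}$ as a $C^1$ function of arc length $\ell$ that
is $C^2$ except at $A$, has positive derivative and ends at $\fr\pi2$. Its value
and slope at $B$ are fixed by \eqref{comp}. Integrating $d\theta=-a\,d\omega$ and
$dX=e^{i(\theta+\omega)}d\ell$ produces data that satisfy all the hypotheses of
\cite{HL}. The second derivative of $\omega$ at $B$ is free, so compatibility to
second order can fail, and then the solution is not $C^2$. Near $A$ we may take
$\bar\pa^+\omega=1+\sigma\sin e^{1/\sigma}$, where $\sigma$ is the arc length to
$A$. Then $\bar\pa^+\sin\omega$ is not H\"older continuous on $\widehat{BA}$ with
any exponent.

When $H_0>0$, even smoothness of $\sin\tilde\omega$ does not help at $A$. Fix the
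data on $\widehat{BA}$; condition \eqref{comp} does not determine $V(B')$. By
\eqref{UV} and \eqref{coef}, the difference $Y$ of the functions $V$ on
$\widehat{B'A'}$ arising from two values of $V(B')$ satisfies
$dY/d\omega=(-\fr12\tan\omega+O(1))Y$. So $|Y|$ is comparable to $t^{1/2}$, and $W$
is bounded on this arc for at most one value of $V(B')$. Since
$\bar\pa^0s=-sG(\kappa+s^2)W/(UV)$ and $UV<H_0^{-2}$, for every other value
$\nabla\sin\omega$ is unbounded near $A$.

\emph{The point $C$.} Take a short smooth wall with $\varphi'>0>\varphi''$, and let
$\sin\hat\omega=1-\sigma-\sigma^{9/8}$, where now $\sigma=x-x_1$. Then \eqref{wall}
holds, but the data are not $C^{1,\fr16}$ at $C$, so no solution is.

The sonic curve is not $C^{1,\fr16}$ at $C$ either. By \eqref{SWb} and
\eqref{nearC}, $U_\theta,V_\theta=O(\sigma^{-3/8})$ on $\widehat{B'C'}$. If $Z$ lies
vertically above the boundary point with parameter $\sigma$, then $T(Z)$ meets
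$\widehat{B'C'}$ only at parameters $\sigma'$ with
$|\sigma-\sigma'|\le K(\sigma')^{3/2}$. By Lemma \ref{lemM}, the same bound
therefore holds at $Z$. By \eqref{SW}, $\Sigma$ and $W$ change by $O(\sigma^{5/8})$
along this vertical segment. Thus on the sonic line
\[
W/\Sigma=c_0\big(1+\tfrac98\sigma^{1/8}\big)+O(\sigma^{5/8}),\qquad c_0>0 .
\]
By \eqref{DX}, the sonic curve has inclination $\theta+\arctan(W/\Sigma)$, and its
arc length from $C$ is comparable to $\sigma$. Its tangent is therefore not
H\"older continuous at $C$ with any exponent greater than $\fr18$.

\begin{thebibliography}{99}

\bibitem{BR} R. Barthwal and T. Raja Sekhar, On the existence and regularity of
solutions of semi-hyperbolic patches to 2-D Euler equations with van der Waals
gas, arXiv:2102.03559.

\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock
Waves}, Interscience, New York, 1948.

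\bibitem{HL0} Y. Hu and J. Li, Sonic-supersonic solutions for the two-dimensional
steady full Euler equations, arXiv:1909.10156.

\bibitem{HL} Y. Hu and J. Li, On a global supersonic-sonic patch characterized by
2-D steady full Euler equations, \emph{Adv. Differential Equations} 25 (2020),
213--254. Our references and comments are to the version arXiv:1904.05479.

\bibitem{HLF} Y. Hu and J. Li, On a supersonic-sonic patch arising from the Frankl
problem in transonic flows, arXiv:2101.00242.

\bibitem{HuT} Y. Hu and T. Li, An improved regularity result of semi-hyperbolic
patch problems for the 2-D isentropic Euler equations, \emph{J. Math. Anal. Appl.}
467 (2018), 1174--1193.

\bibitem{LY} T.-T. Li and W.-C. Yu, \emph{Boundary Value Problems for Quasilinear
Hyperbolic Systems}, Duke University Mathematics Series V, 1985.

\bibitem{Mor} C. S. Morawetz, On the non-existence of continuous transonic flows
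past profiles I, \emph{Comm. Pure Appl. Math.} 9 (1956), 45--68.

\bibitem{PR} A. Pandey and T. Raja Sekhar, Supersonic-sonic patch solution for the
two-dimensional Euler equations with a van der Waals equation of state,
arXiv:2512.20484.

\bibitem{RS} B. L. Rozhdestvenskii and A. D. Sidorenko, Impossibility of the
``gradient catastrophe'' for slightly non-linear systems, \emph{USSR Comput. Math.
Math. Phys.} 7 (1967), no.~5, 282--287.

\bibitem{SWZ} K. Song, Q. Wang and Y. Zheng, The regularity of semihyperbolic
patches near sonic lines for the 2-D Euler system in gas dynamics, \emph{SIAM J.
Math. Anal.} 47 (2015), 2200--2219.

\bibitem{SZ} K. Song and Y. Zheng, Semi-hyperbolic patches of solutions of the
pressure gradient system, \emph{Discrete Contin. Dyn. Syst.} 24 (2009),
1365--1380.

\end{thebibliography}

\end{document}
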